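# Short proofs of the comparison theorems and the first variation formula for lower timelike curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera, Montes de Oca and Solis characterized lower timelike curvature bounds in Lorentzian pre-length spaces by angle monotonicity and by a Toponogov condition. They also deduced a first variation formula. We give short proofs of both results. The characterization follows from one trigonometric identity, valid for every curvature and every causal configuration. The first variation formula follows from monotonicity at a single fixed vertex.

## 1. Known results and what is new

Kunzinger and Sämann [KS] defined timelike curvature bounds by triangle comparison. Barrera, Montes de Oca and Solis [BMS] proved two main results about lower bounds.

**The equivalence theorem** [BMS, Theorems 6–8 and 14, Proposition 13]. Triangle comparison is equivalent to monotonicity of comparison angles. It is also equivalent to Toponogov's inequality together with an inequality for adjacent angles.

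The proof uses two hinge lemmas and the straightening lemma, taken from [AB]. It also uses a converse straightening lemma, a one-sided comparison criterion, and a case analysis by vertex. Beran and Sämann [BS, Theorem 4.13] independently proved the equivalence with monotonicity. Beran, Kunzinger and Rott [BKR] added further equivalent conditions. Both papers also treat upper bounds. For the angle conditions both assume *regularity*: maximal curves between chronologically related points are timelike. A later form of the straightening (Alexandrov) lemma comes in two versions, depending on the causal configuration [BORS, Propositions 2.42 and 2.43].

**The first variation formula** [BMS, Theorems 19 and 20]. This is proved for curvature bounded below by $0$, first locally and then in globally hyperbolic Lorentzian length spaces.

The proof follows the usual metric scheme (see [FOV]). It applies Toponogov's inequality at a moving vertex, passes to the adjacent angle, and uses semicontinuity of angles. Barton, Beran, Che, Gieger, Röhrig and Rott [B+, §3] extended the formula to arbitrary lower and upper bounds. Their tools include a first variation formula in the model planes, a model inequality proved by cases, and a Gauss–Bonnet formula.

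**What is new.** The contribution of this note is a simpler proof of each result.

1. One identity, (3) below, replaces the straightening lemma and its converse in all configurations. Read in one direction it gives the adjacent-angle inequality. Read in the other it gives monotonicity.
2. The first variation formula becomes one chain of inequalities at a fixed vertex. It needs neither adjacent angles nor semicontinuity of angles.

The only outside input is the elementary geometry of the model planes. Theorem A does not assume regularity. Theorem B holds for every lower bound $k$, and assumes neither global hyperbolicity nor finiteness of the angle. Upper bounds are not treated.

Several ingredients are classical. Identity (3) is a form of Stewart's theorem on cevians, and a quantitative form of Alexandrov's lemma. The functions sn, cn, md and the order of the implications come from metric geometry [AKP, BBI]. Moving one point at a time in Step 3 is as in [BMS, BKR], and the lower estimate in Theorem B is the standard one.

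## 2. Definitions and statements

Let $(X,d,\ll,\le,\tau)$ be a Lorentzian pre-length space [KS]. Recall that $\tau$ is lower semicontinuous, that $p\ll q$ if and only if $\tau(p,q)>0$, and that
$$\tau(p,r)\ge\tau(p,q)+\tau(q,r)\qquad\text{for }p\le q\le r.$$

Fix $k\in\mathbb R$. Put $D=\pi/\sqrt{-k}$ if $k<0$, and $D=\infty$ otherwise. Write $|pq|=\max\{\tau(p,q),\tau(q,p)\}$, and call $p,q$ *related* if $0<|pq|<D$. A *segment* $[p,q]$ is a maximal causal curve between related points, in either time direction. Along a maximal curve of finite length, $\tau$ is additive.

A set $U\subset X$ is *compatible* if $\tau$ is finite and continuous on $U\times U$ and any $p\ll q$ in $U$ are joined by a maximal causal curve in $U$. A *triangle* in $U$ consists of three pairwise related points and three segments in $U$ joining them. Finiteness of $\tau$ excludes $p\ll p$, so $\ll$ orders the vertices as first, middle and last. These are the timelike geodesic triangles satisfying size bounds of [BMS]. Points lying causally between the first and last vertex automatically have separation less than $D$.

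The *comparison triangle* is the triangle with the same side lengths in the Lorentzian model plane of curvature $k$. A point $p$ on a side corresponds to the point $\bar p$ with the same separations from the ends of the corresponding side.

### The law of cosines

Let $\operatorname{sn}$ solve $\operatorname{sn}''=k\operatorname{sn}$, with $\operatorname{sn}(0)=0$ and $\operatorname{sn}'(0)=1$. Put $\operatorname{md}(t)=\int_0^t\operatorname{sn}$ and $\operatorname{cn}=\operatorname{sn}'=1+k\operatorname{md}$. On $(0,D)$, sn is positive and md is strictly increasing. Set
$$F(s,t,\theta)=\operatorname{md}(s-t)+(1+\theta)\operatorname{sn}s\,\operatorname{sn}t .$$
For $k=0$ this is $\frac12(s^2+t^2+2st\theta)$.

Suppose two sides of a model triangle leave a vertex $\bar o$ with unit tangents $e,e'$. Let $\bar p,\bar q$ lie on them at separations $s,t$ from $\bar o$. The law of cosines says
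$$\operatorname{md}|\bar p\bar q|=\max\{0,\;F(s,t,\langle e,e'\rangle)\}.\tag{1}$$
Indeed, $F=-\frac12\langle\bar p-\bar q,\bar p-\bar q\rangle$. For $k\ne0$ this is computed in the flat space containing the model quadric $\langle P,P\rangle=1/k$, where $\bar p=\operatorname{cn}(s)\,\bar o+\operatorname{sn}(s)\,e$ and similarly for $\bar q$. This quantity is positive exactly when $\bar p,\bar q$ are chronologically related, and it then equals $\operatorname{md}|\bar p\bar q|$.

### Angles

If $o\in X$ is related to $p$ and to $q$, define $\Theta_o(p,q)$ by
$$\operatorname{md}|pq|=F\big(|op|,|oq|,\Theta_o(p,q)\big).\tag{2}$$
For a triangle $opq$, (1) shows that $\Theta_o(p,q)=\langle e,e'\rangle$ in the comparison triangle. So $\Theta$ is the angle comparison function $\theta^k$ of [BMS].

Given segments $[o,a]$ and $[o,b]$, call a pair $p\in[o,a]$, $q\in[o,b]$ *admissible* if $o,p,q$ are pairwise related. The *normalized angle* is
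$$\angle aob=\limsup_{|op|,\,|oq|\to0}\Theta_o(p,q),$$
taken over admissible pairs, with $\sup\emptyset=-\infty$. Timelike segments have admissible pairs arbitrarily near $o$, since $\ll$ is open. When the limit exists, this is the angle of [BMS].

**Theorem A.** *For a compatible set $U$, the following conditions are equivalent. Each is required of every triangle $oab$ in $U$, with its vertices labelled in any order.*

- **(C)** *$\tau(p,q)\le\bar\tau(\bar p,\bar q)$ for all points $p,q$ on the sides.*
- **(M)** *$\Theta_o(p,q)\le\Theta_o(a,b)$ for every admissible pair $p\in[o,a]$, $q\in[o,b]$.*
- **(T)** *Both of the following hold.*
  - **(T1)** *$\angle aob\le\Theta_o(a,b)$.*
  - **(T2)** *If $m\in[o,a]$ is related to all three vertices and $[m,b]$ is a segment in $U$, then $\angle omb+\angle amb\ge0$.*

*Under these conditions, the upper limit defining the angle between timelike segments in $U$ is a limit.*

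By definition, $X$ has timelike curvature bounded below by $k$ if every point has a compatible neighbourhood satisfying (C). Every admissible pair spans a triangle with $o$, so (M) says precisely that $\theta^k$ is nondecreasing.

**Theorem B.** *Let $x\ll z$ with $\tau(x,z)<\infty$, and let $\gamma$ be a timelike maximal curve from $x$ to $z$. Let $\alpha$ be a timelike maximal curve starting at $x$, future or past directed, parametrized by $\tau$-arclength. Let $t_i\to0^+$, and let $\gamma_i$ be maximal causal curves of finite length from $\alpha(t_i)$ to $z$ converging pointwise to $\gamma$.*

*Suppose a compatible set $U$ satisfying (C) is a neighbourhood of $x$, or contains all these curves. Then $\ell(t)=\tau(\alpha(t),z)$ satisfies*
$$\lim_{i\to\infty}\frac{\ell(t_i)-\ell(0)}{t_i}=\angle(\alpha,\gamma)\in[-\infty,\infty),$$
*where $\angle(\alpha,\gamma)$ is the angle between initial segments of the two curves. Moreover, this is the largest angle between $\alpha$ and a timelike maximal curve from $x$ to $z$.*

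## 3. The identity

**Lemma.** *If $o,m,a,b$ are pairwise related and $|om|+|ma|=|oa|$, then*
$$\operatorname{sn}|oa|\,\operatorname{sn}|ob|\,\big(\Theta_o(a,b)-\Theta_o(m,b)\big)
=\operatorname{sn}|ma|\,\operatorname{sn}|mb|\,\big(\Theta_m(o,b)+\Theta_m(a,b)\big).\tag{3}$$
*In particular, the two brackets have the same sign.*

*Proof.* Put $u=|om|$ and $v=|ma|$. For $k\neq0$, definition (2) reads
$$k\operatorname{sn}|op|\,\operatorname{sn}|oq|\;\Theta_o(p,q)=\operatorname{cn}|pq|-\operatorname{cn}|op|\,\operatorname{cn}|oq|.$$
After multiplication by $k\operatorname{sn}u$, the two sides of (3) therefore become
$$\operatorname{sn}u\,\big(\operatorname{cn}|ab|-\operatorname{cn}(u+v)\operatorname{cn}|ob|\big)-\operatorname{sn}(u+v)\big(\operatorname{cn}|mb|-\operatorname{cn}u\,\operatorname{cn}|ob|\big),$$
$$\operatorname{sn}v\,\big(\operatorname{cn}|ob|-\operatorname{cn}u\,\operatorname{cn}|mb|\big)+\operatorname{sn}u\,\big(\operatorname{cn}|ab|-\operatorname{cn}v\,\operatorname{cn}|mb|\big).$$
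By the addition formula for sn, both equal
$$\operatorname{sn}v\,\operatorname{cn}|ob|+\operatorname{sn}u\,\operatorname{cn}|ab|-\operatorname{sn}(u+v)\operatorname{cn}|mb|.$$
For $k=0$, let $k\to0$ with the lengths fixed. ∎

## 4. Proof of Theorem A

Two assertions below, marked (†) and (‡), are immediate for timelike segments. They are checked for segments with null pieces at the end of the section.

**Step 1: (C) ⇒ (M).** Let $(p,q)$ be admissible in a triangle $oab$, with $s=|op|$ and $t=|oq|$. By (1) and (2),
$$0<\operatorname{md}|pq|=F(s,t,\Theta_o(p,q)),\qquad \operatorname{md}|\bar p\bar q|=\max\{0,F(s,t,\Theta_o(a,b))\}.$$
Since $F$ is strictly increasing in $\theta$,
$$|pq|\le|\bar p\bar q|\iff\Theta_o(p,q)\le\Theta_o(a,b).\tag{4}$$
Thus (C) implies (M).

**Step 2: (M) ⇒ (T).** By (M), the value of $\Theta_o$ at an admissible pair bounds its values at all admissible pairs closer to $o$. This gives (T1). It also shows that the upper limit is at most the infimum, so it is a limit whenever there are arbitrarily small admissible pairs.

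For (T2), we may reverse time and exchange $o$ with $a$. So assume $m\ll b$ and $o\ll m\ll a$. Given $\varepsilon>0$, choose $o'\in[o,m]$ and $b'\in[m,b]$ with separations from $m$ in $(0,\varepsilon)$. Since $m\ll b'$,

> (†) there is $a'\in[m,a]$ with $0<|ma'|<\varepsilon$ and $a'\ll b'$.

Then $o'\ll a'\ll b'$ span a triangle with $m\in[o',a']$. Condition (M) gives $\Theta_{o'}(m,b')\le\Theta_{o'}(a',b')$, so by (3)
$$\Theta_m(o',b')+\Theta_m(a',b')\ge0 .$$
Let $\varepsilon\to0$. Neither angle is $+\infty$, by (T1). Hence both are finite and (T2) holds.

**Step 3: (T) ⇒ (C).** Let $m\in[o,a]$ be related to all vertices of a triangle $oab$, and join $m$ to $b$ in $U$. By (T1) in the triangles $omb$ and $amb$, and then by (T2),
$$\Theta_m(o,b)+\Theta_m(a,b)\ge\angle omb+\angle amb\ge0 .$$
So (3) gives
$$\Theta_o(m,b)\le\Theta_o(a,b).\tag{5}$$
This also holds trivially for $m=a$.

Call a point of a side *proper* if it is an end of that side or is related to both ends. On a timelike side every point is proper.

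> (‡) It suffices to prove (C) for proper points $p\ll q$.

If $p,q$ lie on a common side, then (C) is an equality. Otherwise label the triangle so that $p\in[o,a]$ and $q\in[o,b]$. The pair is then admissible.

If $o$ is the first or middle vertex, then $p\ll q\le b$. If $o$ is the last vertex, then $a\le p\ll q$. So $p$ is related to $b$, or $q$ is related to $a$. In the first case, apply (5) in a triangle $obp$ and then in $oab$:
$$\Theta_o(p,q)\le\Theta_o(p,b)\le\Theta_o(a,b).$$
In the second case, pass through $\Theta_o(a,q)$ instead. By (4), $|pq|\le|\bar p\bar q|$.

Finally, the time order of an admissible pair is determined by the two sides if $o$ is the middle vertex. Otherwise it is determined by the sign of $|op|-|oq|$, by the reverse triangle inequality. The same rule holds in the model, so $\bar p\ll\bar q$ and (C) follows.

**Null pieces.** For regular spaces the proof is complete. In general it remains to check (†) and (‡).

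*Proof of (†).* Let $m'$ be the last point of $[m,a]$ with $\tau(m,m')=0$. Suppose $r$ lies between $m$ and $m'$, and $r\ll b'$. Condition (M) in a triangle $o'rb'$ gives $\Theta_{o'}(m,b')\le\Theta_{o'}(r,b')$. As $|o'r|=|o'm|$, this means $\tau(r,b')\ge\tau(m,b')$. Thus, between $m$ and $m'$, the continuous function $\tau(\cdot,b')$ omits the interval $(0,\tau(m,b'))$, so it stays positive. Take $a'$ just after $m'$.

*Proof of (‡).* If $p$ is not proper, it has zero separation from one end of its side. If this is the past end, move $p$ to that end. If it is the future end, move $p$ back until its separation from that end is small and positive. Move $q$ to the future in the same way. The new points are proper, $\tau(p,q)$ has not decreased, and $\bar p,\bar q$ have moved arbitrarily little. Continuity of $\bar\tau$ on the comparison triangle finishes the proof. ∎

## 5. Proof of Theorem B

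We use only Step 1 and the first paragraph of Step 2.

Fix an admissible pair $p\in\alpha$, $w\in\gamma$ close to $x$, with $p\ll w$. Such pairs exist arbitrarily close to $x$: choose $w$ first, and then $p$. Put $p_i=\alpha(t_i)$ and choose $w_i\in\gamma_i$ with $w_i\to w$. For large $i$, we have $p_i\in[x,p]$, and $w,w_i$ are points of $U$ related to, and in the future of, each of $x,p_i,p$. Write
$$Q_i(v)=\frac{\tau(p_i,v)-\tau(x,v)}{t_i}.$$
We must find the limit of $Q_i(z)$.

Maximality of $\gamma$ and $\gamma_i$, and the reverse triangle inequality, give
$$\begin{aligned}
\tau(x,z)&=\tau(x,w)+\tau(w,z), &\qquad \tau(p_i,z)&\ge\tau(p_i,w)+\tau(w,z),\\
\tau(x,z)&\ge\tau(x,w_i)+\tau(w_i,z), & \tau(p_i,z)&=\tau(p_i,w_i)+\tau(w_i,z).
\end{aligned}$$
Subtracting within each row yields
$$Q_i(w)\le Q_i(z)\le Q_i(w_i).\tag{6}$$

Let $(v_i)$ be either the constant sequence $w$ or the sequence $(w_i)$. By (2) and the mean value theorem,
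$$1+\Theta_x(p_i,v_i)=\frac{\operatorname{md}|p_iv_i|-\operatorname{md}(|xv_i|-t_i)}{\operatorname{sn}t_i\,\operatorname{sn}|xv_i|}
=\frac{t_i\operatorname{sn}\xi_i}{\operatorname{sn}t_i\,\operatorname{sn}|xv_i|}\,\big(1+Q_i(v_i)\big),$$
where $\xi_i$ lies between $|p_iv_i|$ and $|xv_i|-t_i$. Both of these tend to $|xw|\in(0,D)$, so the last fraction tends to $1$. Hence $\Theta_x(p_i,v_i)$ and $Q_i(v_i)$ have the same lower and upper limits, finite or not.

Now (T1) gives $\angle(\alpha,\gamma)\le\Theta_x(p_i,w)$, and (M) in a triangle $xpw_i$ gives $\Theta_x(p_i,w_i)\le\Theta_x(p,w_i)$. Together with (6) and the continuity of $\tau$ on $U\times U$, this gives
$$\begin{aligned}
\angle(\alpha,\gamma)&\le\liminf\Theta_x(p_i,w)\le\liminf Q_i(z)\le\limsup Q_i(z)\\
&\le\limsup\Theta_x(p_i,w_i)\le\lim\Theta_x(p,w_i)=\Theta_x(p,w).
\end{aligned}$$
As $p,w\to x$, the right-hand side tends to $\angle(\alpha,\gamma)$. This proves the formula.

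The first two inequalities do not involve the curves $\gamma_i$. They therefore hold for every timelike maximal curve from $x$ to $z$ in place of $\gamma$, which proves the last assertion. ∎

## 6. Relation to the statements in [BMS]

**The equivalence.** Theorem A gives [BMS, Theorems 6, 7, 8 and 14]. In Theorems 7 and 14 there, the hypotheses are phrased for triangles with timelike sides, and the proofs take for granted that related points are joined by timelike segments. That reading is covered too. Steps 2 and 3 apply verbatim within this class of triangles and give (C) for it. Then (C) follows for all triangles by (‡), because any side can be replaced by a timelike one through a given proper point without changing the comparison configuration.

**The auxiliary results.** These follow from the same steps.

- *One-sided comparison* [BMS, Proposition 4]. By (4), its hypothesis gives (5), which is all that the rest of Step 3 uses.
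- *The hinge theorem* [BMS, Theorem 9]. For an admissible pair, (T1) gives $\operatorname{md}|pq|\ge F(|op|,|oq|,\angle aob)$. By (1), this is the hinge inequality.
- *Adjacent angles in large triangles* [BMS, Proposition 13]. For timelike curves, the proof of (T2) takes place in an arbitrarily small neighbourhood of $m$, so it applies unchanged.

**First variation.** Theorems 19 and 20 of [BMS] are cases of Theorem B with $k=0$ and $\alpha$ future directed. Their statements call the $\gamma_i$ only causal curves, but their proofs use them as maximal curves from $\alpha(t_i)$ to $z$, as we do.

This requirement cannot be dropped. On the flat cylinder $\mathbb R\times(\mathbb R/2\mathbb Z)$, with time as first coordinate, take $x=(0,0)$, $z=(2,1)$ and $\alpha(t)=(5t/4,3t/4)$. The two maximal curves from $x$ to $z$ make the different angles $(-\frac52\pm\frac34)/\sqrt3$ with $\alpha$. Yet each is a uniform limit of timelike curves from $\alpha(t_i)$ to $z$.
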